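\documentclass[preprint,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\oto}{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\circ$\hidewidth\cr}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\bv}{\bigvee}
\newcommand{\nat}{\natural}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\wh}{\widehat}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
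\newcommand{\Sup}{\mathbf{Sup}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\hSet}{\text{-}\mathbf{Set}}
\newcommand{\hMap}{\text{-}\mathbf{Map}}
\newcommand{\hCat}{\text{-}\mathbf{Cat}}
\newcommand{\hSup}{\text{-}\mathbf{Sup}}
\newcommand{\Cls}[1]{(#1\text{-}\mathbf{ClsRel})_{\mathsf{cl}}}

\begin{document}

\begin{frontmatter}

\title{Function spaces and toposes of quantale-valued sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary unital involutive quantale $Q$, we determine when the category of $Q$-valued sets is a topos, when it is (locally) cartesian closed, and which of its objects are exponentiable. If $Q$ is commutative with the identity involution, then the category is a topos if and only if it is cartesian closed, if and only if $a\leq a^2\vee a^3\vee\cdots$ for all $a\in Q$. The same inequality decides whether fuzzy closure spaces on fuzzy sets, with closed continuous relations, are the sup-lattices of some topos. The results are proved for quantaloids. In particular, we give an elementary criterion for cartesian closedness of the category of Cauchy complete categories enriched in any small quantaloid.
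\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

A set valued in a frame $\Om$ is a set $X$ with a symmetric map $\alpha:X\times X\lra\Om$ such that $\alpha(y,z)\wedge\alpha(x,y)\leq\alpha(x,z)$. It is a fuzzy set, with membership degrees $\alpha(x,x)$, that carries a fuzzy equality. Fuzzy sets without such an equality do not form a topos in general \cite{Pitts}. With it, and with functional relations as morphisms, there is an equivalence \cite{FS,Higgs,Walters1}
\begin{equation}\label{classical}
\Om\hSet\simeq\Sh(\Om).
\end{equation}
Frame-valued sets therefore have function spaces and power objects, and their theory of order and closure is the usual one, carried out in a topos.

Most truth tables of many-valued logic are quantales whose multiplication is not the meet. H\"ohle and Kubiak \cite{HK} defined sets valued in any involutive quantale $Q$, as symmetric categories enriched in a quantaloid of diagonals of $Q$; see also \cite{PZ,LSTZ}. In this framework Shen \cite{Shen} introduced closure spaces on fuzzy sets, with a view to topology on fuzzy sets, and proved the duality
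\begin{equation}\label{duality}
\Cls{\CQ}^{\rm op}\simeq\CQ\hSup
\end{equation}
for every small quantaloid $\CQ$. The basic question for this programme is how much of (\ref{classical}) survives. Do $Q$-sets have function spaces? Do they form a topos? If not, is there some other topos whose sup-lattices are described by (\ref{duality})?

The best answers we know are partial. Hu and Shen \cite{HuShen} proved that, for a commutative and divisible unital quantale $Q$, the category $Q\hSet$ is a topos exactly when $Q$ is a frame (see also the account in \cite{GH}). Shen and Zhang \cite{ShenZhang} proved that the minimum is the only continuous t-norm for which $Q\hSet$ is cartesian closed. For the different category $\CQ\hCat$ of all $\CQ$-categories and $\CQ$-functors, exponentiability was characterized by Clementino, Hofmann and Stubbe \cite{CHS}, and cartesian closedness by Stubbe and Yu \cite{SY}; see \cite{LL} for t-norms. These criteria do not answer the questions above. Indeed, over the diagonals of a frame with more than two elements, $\CQ\hCat$ is not cartesian closed \cite{SY}, in spite of (\ref{classical}).

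We answer the three questions for every unital involutive quantale. After the preparations of Section \ref{prelim}, we study function spaces in Section \ref{function}. We characterize the exponentiable Cauchy complete $\CQ$-categories (Theorem \ref{exponentiable}) and obtain an elementary criterion for cartesian closedness (Theorem \ref{ccc}). Both hold for every small quantaloid. They also hold for symmetric categories, that is, for $\CQ$-sets, when $\CQ$ is involutive and its identities are top arrows. This covers the quantaloid of diagonals of every involutive quantale, integral or not. For $\CQ$-sets we characterize local cartesian closedness as well (Theorem \ref{lcc}).

In Section \ref{toposes} we determine when $\CQ$-sets form a topos, and show that this topos is always localic (Theorem \ref{topos}). We also determine when the category of $\CQ$-closure spaces in (\ref{duality}) is equivalent to the category of sup-lattices in an elementary topos (Theorem \ref{closure}).

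Section \ref{quantales} states the answers in terms of a quantale $(Q,\with,{}^{\circ})$. The category $Q\hSet$ is a topos if and only if
$$a\with p=q\with b\leq p\wedge q\quad\Lra\quad a\with p\with a^{\circ}=a\with p$$
for all $a,b$ and all hermitian $p,q$ (Theorem \ref{Qtopos}). If $Q$ is integral, then $Q\hSet$ is cartesian closed exactly when $Q$ is a frame (Theorem \ref{Qintegral}). If $Q$ is commutative with the identity involution, then each of the three questions has a positive answer exactly when
\begin{equation}\label{recurrent}
a\leq\bv_{n\geq 2}a^n\quad\text{for all }a\in Q
\end{equation}
(Theorem \ref{Qcommutative}). This contains the theorems of \cite{HuShen,ShenZhang} and settles all left-continuous t-norms. As further examples, the subsets of an abelian group give a topos exactly when the group is torsion, and the closed subspaces of a unital $C^*$-algebra give a topos exactly when the algebra is commutative.

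\section{$\CQ$-categories and $\CQ$-sets}\label{prelim}

We follow the conventions of \cite{Shen} for the direction of hom-arrows. General references are \cite{Stubbe1,HS1}.

\subsection{Quantaloids and distributors}

A \emph{quantaloid} is a category whose hom-sets are complete lattices and whose composition preserves joins in each variable. Throughout, $\CQ$ is a small quantaloid. Composition is written by juxtaposition and binds more tightly than $\wedge$ and $\vee$. The top arrow $p\lra q$ is $\top_{p,q}$. A \emph{map} in $\CQ$ is an arrow $m:t\lra p$ with a right adjoint $m^*$, so that $1_t\leq m^*m$ and $mm^*\leq 1_p$.

We call $\CQ$ \emph{integral} if $1_p=\top_{p,p}$ for all $p$. In that case, deleting an endo-arrow from a composite can only enlarge the composite. We call $\CQ$ \emph{involutive} if it carries join-preserving operations $(-)^{\circ}:\CQ(p,q)\lra\CQ(q,p)$ with $u^{\circ\circ}=u$ and $(vu)^{\circ}=u^{\circ}v^{\circ}$.

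A \emph{$\CQ$-category} $X$ is a set whose elements $x$ have types $|x|\in{\rm ob}\,\CQ$, together with arrows $X(x,y):|x|\lra|y|$ such that
$$1_{|x|}\leq X(x,x),\qquad X(y,z)X(x,y)\leq X(x,z).$$
We write $\{p\}$ for the one-element $\CQ$-category with hom-arrow $1_p$. A \emph{$\CQ$-functor} $j:X\lra Y$ is a type-preserving function with $X(x,x')\leq Y(jx,jx')$. It is \emph{fully faithful} if equality always holds.

A \emph{distributor} $\phi:X\oto Y$ is a family $\phi(x,y):|x|\lra|y|$ with $Y(y,y')\phi(x,y)X(x',x)\leq\phi(x',y')$. Distributors are ordered pointwise and composed by $(\psi\phi)(x,z)=\bv_y\psi(y,z)\phi(x,y)$. The identity on $X$ is its family of hom-arrows, again denoted by $X$. The right adjoint of $\phi$, if it exists, is denoted by $\phi^*$.

The \emph{graph} $j_{\nat}(x,y)=Y(jx,y)$ of a $\CQ$-functor has the right adjoint $j^{\nat}(y,x)=Y(y,jx)$. We call $j$ \emph{dense} if $j_{\nat}j^{\nat}=Y$ or, equivalently, if
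\begin{equation}\label{dense}
1_{|y|}\leq\bv_{x\in X}Y(jx,y)Y(y,jx)\quad\text{for all }y\in Y.
\end{equation}
Since adjoints are unique, $j_{\nat}$ is invertible if and only if $j$ is fully faithful and dense. We write $\CQ\hMap$ for the category of $\CQ$-categories and left adjoint distributors.

\begin{defn}
Let $\CQ$ be involutive. A \emph{$\CQ$-set} is a $\CQ$-category $X$ with $X(y,x)=X(x,y)^{\circ}$. A distributor $\phi$ between $\CQ$-sets is a \emph{symmetric left adjoint} if it is left adjoint to $\phi^{\circ}$, where $\phi^{\circ}(y,x)=\phi(x,y)^{\circ}$. The category of $\CQ$-sets and symmetric left adjoints is denoted by $\CQ\hSet$.
\end{defn}

One may also take all left adjoints as morphisms, which gives a full subcategory $\CQ\hSet^{\sharp}$ of $\CQ\hMap$. The two categories often coincide, but not always \cite{HS1,GH,Stubbe3}. We shall decide the topos question for both.

\subsection{Singletons and Cauchy completeness}

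The theory of function spaces will be developed in two settings at once.
\begin{itemize}
\item[(N)] $\CQ$ is any small quantaloid, a \emph{space} is a $\CQ$-category, and $\bM=\CQ\hMap$.
\item[(S)] $\CQ$ is integral and involutive, a \emph{space} is a $\CQ$-set, and $\bM=\CQ\hSet$.
\end{itemize}
In both settings, $\bC$ denotes the category of spaces and $\CQ$-functors.

\begin{lem}\label{maps}
In setting {\rm (S)}, the following hold.
\begin{itemize}
\item[\rm (1)] Parallel morphisms $\phi\leq\psi$ of $\CQ\hSet$ are equal.
\item[\rm (2)] Every map $m:t\lra p$ satisfies $m=\top_{t,p}$, $m^*=m^{\circ}$ and $m^{\circ}m=1_t$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We have $\psi\leq\psi\phi^{\circ}\phi\leq\psi\psi^{\circ}\phi\leq\phi$.

(2) Integrality gives $m^*m=1_t$. Hence $\top_{t,p}=\top_{t,p}m^*m\leq m$ and $\top_{p,t}=m^*m\top_{p,t}\leq m^*$.
\end{proof}

So in both settings the morphisms $\{t\}\oto\{p\}$ of $\bM$ are the maps of $\CQ$. A \emph{singleton} of type $t$ of a space $X$ is a morphism $\si:\{t\}\oto X$ of $\bM$. We write $\si_x:t\lra|x|$ and $\si^*_x:|x|\lra t$ for the components of $\si$ and $\si^*$. The singletons form a space $\wh X$ with $\wh X(\si,\tau)=\tau^*\si$, and
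$$\eta_X:X\lra\wh X,\quad x\mapsto X(x,-)$$
is fully faithful and dense. We call $X$ \emph{Cauchy complete} if $\eta_X$ is bijective, and then identify $X$ with $\wh X$.

\begin{prop}{\rm\cite{Stubbe1,HS1}}\label{completion}
The Cauchy complete spaces form a full reflective subcategory of $\bC$, with reflections $\eta_X$. Sending $\phi$ to $x\mapsto\phi(x,-)$ gives a natural bijection $\bM(X,Y)\cong\bC(X,\wh Y)$. Hence the graph functor $\bC\lra\bM$ preserves colimits, and restricts to an equivalence between the Cauchy complete spaces and $\bM$.
\end{prop}

The product $X\times Y$ in $\bC$ consists of the pairs $(x,y)$ with $|x|=|y|$, with hom-arrows $X(x,x')\wedge Y(y,y')$. By Proposition \ref{completion}, the product of $X$ and $Y$ in $\bM$ is $\wh X\times\wh Y$.

For $x\in X$ and a map $k:t\lra|x|$, the \emph{restriction} $x\cdot k$ is the singleton $X(x,-)k$. Directly from the definitions,
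\begin{equation}\label{restriction}
\wh X(x\cdot k,y\cdot m)=m^*X(x,y)k,\qquad\wh X(\si,x\cdot k)=k^*\si_x,\qquad\wh X(x\cdot k,\si)=\si_x^*k.
\end{equation}

\begin{lem}\label{agree}
In setting {\rm (S)}, let $k:t\lra|x|$ and $m:t\lra|y|$ be maps. Then $x\cdot k=y\cdot m$ if and only if $mk^{\circ}\leq X(x,y)$.
\end{lem}

\begin{proof}
If $x\cdot k=y\cdot m$, evaluation at $y$ gives $X(x,y)k=m$, so $mk^{\circ}\leq X(x,y)$. Conversely, this inequality gives $m\leq X(x,y)k$, hence $y\cdot m\leq x\cdot k$. Now apply Lemma \ref{maps}(1).
\end{proof}

The next fact is known in several forms \cite{PZ,GH}.

\begin{lem}\label{epi}
A $\CQ$-functor $j:X\lra Y$ between spaces is dense if and only if $j_{\nat}$ is epic in $\bM$.
\end{lem}

\begin{proof}
If $j$ is dense, then $j_{\nat}$ has a right inverse among distributors. Conversely, let $e=j_{\nat}j^{\nat}\leq Y$, so that $ej_{\nat}=j_{\nat}$. Form a space from two copies of $Y$, with hom-arrows between different copies given by $e$. The graphs $(Y,e)$ and $(e,Y)$ of the two inclusions agree after composition with $j_{\nat}$. If $j_{\nat}$ is epic, it follows that $e=Y$.
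\end{proof}

\subsection{Test spaces and their colimits}\label{tests}

For $f:p\lra r$, let $\ang{f}$ have elements $0,1$ of types $p,r$, with $\ang{f}(0,1)=f$. Given also $g:r\lra q$, let $\ang{f,g}$ have elements $0,1,2$ of types $p,r,q$, with hom-arrows $f$, $g$, $gf$ at $(0,1)$, $(1,2)$, $(0,2)$. The diagonal hom-arrows are identities. The remaining ones are bottom arrows in setting (N), and are determined by symmetry in setting (S). These are spaces; in setting (S) this uses integrality.

We need two kinds of colimits. Both are verified directly, and both are colimits in $\CQ\hCat$ as well as in $\bC$.

First, let $K=Y\cap Z$ be a full subspace of both $Y$ and $Z$. The pushout of $Y\hookleftarrow K\hookrightarrow Z$ is $Y\cup Z$, with $Y$ and $Z$ as full subspaces. Its hom-arrow from $y\in Y$ to $z\in Z$ is
\begin{equation}\label{amalgam}
\bv_{c\in K}Z(c,z)Y(y,c),
\end{equation}
and similarly from $z$ to $y$. In particular, $\ang{f,g}$ is the pushout of $\ang f\hookleftarrow\{r\}\hookrightarrow\ang g$.

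Second, consider a non-empty family of $\CQ$-functors $X\lra X_i$ that are identities on elements. If the pointwise join of the hom-arrows of the $X_i$ is transitive, then it defines the wide pushout. In particular, $\ang{\bv_if_i}$ is the wide pushout of the $\CQ$-functors $\ang{\bot}\lra\ang{f_i}$.

\section{Function spaces}\label{function}

In the first two subsections we work in either setting. Testing against two- and three-element categories is the method of \cite{CHS,SY}. The additional difficulty here is that products in $\bM$ involve Cauchy completions, which have no usable description in general. We show that a product with an exponentiable object is always generated by restrictions.

\subsection{Exponentiable objects}

For a Cauchy complete space $A$ and any space $X$, let $A\boxtimes X$ consist of the triples $(a,x,m)$ with $a\in A$, $x\in X$ and $m:|a|\lra|x|$ a map. Such a triple has type $|a|$, and
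$$(A\boxtimes X)\big((a,x,m),(b,y,n)\big)=A(a,b)\wedge n^*X(x,y)m.$$
This defines a functor $A\boxtimes-:\bC\lra\bC$. By (\ref{restriction}),
$$\kappa_X:A\boxtimes X\lra A\times\wh X,\quad(a,x,m)\mapsto(a,x\cdot m)$$
is fully faithful. It is natural in $X\in\bC$, and it is bijective for $X=\{p\}$.

Consider the following conditions, for all $a,b\in A$.
\begin{itemize}
\item[(E1)] $A(a,b)\wedge\bv_if_i=\bv_i(A(a,b)\wedge f_i)$ for all families $f_i:|a|\lra|b|$.
\item[(E2)] For all $f:|a|\lra r$ and $g:r\lra|b|$,
$$A(a,b)\wedge gf=\bv_{c,m}\big(A(c,b)\wedge gm\big)\big(A(a,c)\wedge m^*f\big),$$
where $c$ ranges over $A$ and $m$ over the maps $|c|\lra r$.
\end{itemize}
In both conditions the inequality $\geq$ is automatic.

\begin{lem}\label{necessity}
If a Cauchy complete space $A$ is exponentiable in $\bM$, then every $\kappa_X$ is dense, and $A$ satisfies {\rm (E1)} and {\rm (E2)}.
\end{lem}

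\begin{proof}
{\bf Step 1.} The functor $X\mapsto A\times\wh X$ on $\bM$ is a left adjoint, so it preserves colimits and jointly epic families. The morphisms $X(x,-):\{|x|\}\oto X$ are jointly epic, since a distributor is determined by its rows. Their images $A\boxtimes\{|x|\}\oto A\times\wh X$ all factor through $(\kappa_X)_{\nat}$, which is therefore epic. By Lemma \ref{epi}, $\kappa_X$ is dense, and so $(\kappa_X)_{\nat}$ is invertible.

Now let $X={\rm colim}\,X_i$ in $\bC$. Since the graph functor preserves colimits, the comparison $\CQ$-functor
\begin{equation}\label{comparison}
{\rm colim}(A\boxtimes X_i)\lra A\boxtimes X
\end{equation}
has an invertible graph. In particular, it is fully faithful.

{\bf Step 2.} Condition (E1) is trivial for the empty family. Otherwise, present $X=\ang{\bv_if_i}$ as the wide pushout of the $\ang{f_i}$. The spaces $A\boxtimes\ang{f_i}$ and $A\boxtimes X$ have the same elements, in two layers over $0$ and $1$, and the same hom-arrows within each layer.

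The pointwise join of the hom-arrows of the $A\boxtimes\ang{f_i}$ is transitive. Indeed, if one of two composable hom-arrows stays within a layer, then their composite is computed in a single $A\boxtimes\ang{f_i}$. If both change layer, then their composite returns to its initial layer, and transitivity of $A\boxtimes X$ applies. So this join is the domain of (\ref{comparison}). Full faithfulness at $(a,0,1_{|a|})$ and $(b,1,1_{|b|})$ is (E1).

{\bf Step 3.} Present $X=\ang{f,g}$ as a pushout. The spaces $A\boxtimes\ang f$ and $A\boxtimes\ang g$ meet in the full subspace $A\boxtimes\{r\}$, so (\ref{amalgam}) describes the domain of (\ref{comparison}). Full faithfulness at $(a,0,1_{|a|})$ and $(b,2,1_{|b|})$ is (E2).
\end{proof}

\begin{thm}\label{exponentiable}
A Cauchy complete space $A$ is exponentiable in $\bM$ if, and only if, it satisfies {\rm (E1)} and {\rm (E2)}.
\end{thm}

\begin{proof}
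It remains to prove sufficiency.

{\bf Step 1.} Every $\kappa_X$ is dense. Let $(a,\si)\in A\times\wh X$. Then
\begin{align*}
1_{|a|}&\leq A(a,a)\wedge\bv_x\si_x^*\si_x\\
&=\bv_x\big(A(a,a)\wedge\si_x^*\si_x\big)&&\text{(by (E1))}\\
&=\bv_{(c,x,m)\in A\boxtimes X}\big(A(c,a)\wedge\si_x^*m\big)\big(A(a,c)\wedge m^*\si_x\big)&&\text{(by (E2))}.
\end{align*}
By (\ref{restriction}), this is (\ref{dense}).

{\bf Step 2.} The functor $A\boxtimes-$ has a right adjoint on $\bC$. For a space $B$, let the elements of $[A,B]$ of type $r$ be the $\CQ$-functors $F:A\boxtimes\{r\}\lra B$; we write their values as $F(a,m)$. For $F,G$ of types $r,s$, let $[A,B](F,G)$ be the largest $u:r\lra s$ such that
\begin{equation}\label{hom}
A(a,b)\wedge n^*um\leq B\big(F(a,m),G(b,n)\big)
\end{equation}
for all $(a,m)$ and $(b,n)$. It exists by (E1). These hom-arrows are reflexive because each $F$ is a $\CQ$-functor, and they are symmetric in setting (S). For transitivity, let $u=[A,B](F,G)$ and $v=[A,B](G,H)$. By (E2),
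\begin{align*}
A(a,b)\wedge(n^*v)(um)&=\bv_{c,l}\big(A(c,b)\wedge n^*vl\big)\big(A(a,c)\wedge l^*um\big)\\
&\leq\bv_{c,l}B\big(G(c,l),H(b,n)\big)B\big(F(a,m),G(c,l)\big)\\
&\leq B\big(F(a,m),H(b,n)\big).
\end{align*}
Hence $vu\leq[A,B](F,H)$. By (\ref{hom}), currying is a natural bijection $\bC(A\boxtimes X,B)\cong\bC(X,[A,B])$.

{\bf Step 3.} Let $B$ be Cauchy complete and $E=[A,B]$. Since $(\kappa_X)_{\nat}$ is invertible, Proposition \ref{completion} gives bijections
\begin{equation}\label{curry}
\bC(A\times\wh X,B)\cong\bC(A\boxtimes X,B)\cong\bC(X,E),
\end{equation}
natural in $X\in\bC$. The left-hand side sends $\eta_X$ to a bijection. Taking $X=E$, we obtain $\rho:\wh E\lra E$ with $\rho\eta_E=1$. Then $\eta_E\rho\eta_E=\eta_E$, so $\eta_E\rho=1$ by the universal property of the reflection. Thus $E$ is Cauchy complete. Restricted to Cauchy complete $X$, (\ref{curry}) shows that $E$ is the exponential $B^A$.
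\end{proof}

\subsection{Cartesian closedness}

For $f:p\lra r$, $g:r\lra q$ and $h:p\lra q$, consider the equation
\begin{equation}\label{C}
h\wedge gf=\bv_{\substack{k:t\to p\\ m:t\to r}}(hk\wedge gm)(k^*\wedge m^*f)\ \vee\bv_{\substack{k:t\to q\\ m:t\to r}}(k\wedge gm)(k^*h\wedge m^*f),
\end{equation}
where the joins range over all objects $t$ and all maps $k,m$. The inequality $\geq$ always holds.

\begin{thm}\label{ccc}
The category $\bM$ is cartesian closed if, and only if, every hom-lattice of $\CQ$ is a frame and {\rm(\ref{C})} holds for all $f,g,h$.
\end{thm}

\begin{proof}
For sufficiency, let $A$ be Cauchy complete. Condition (E1) is clear. For (E2), put $h=A(a,b)$. If $k$ is a map into $|a|$, then $c=a\cdot k$ satisfies $A(c,b)=hk$ and $A(a,c)\geq k^*$. If $k$ is a map into $|b|$, then $c=b\cdot k$ satisfies $A(c,b)\geq k$ and $A(a,c)=k^*h$. So every term on the right of (\ref{C}) lies below a term on the right of (E2), and Theorem \ref{exponentiable} applies.

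For necessity, let $A=\wh{\ang h}$, and let $a,b\in A$ be the images of $0,1$. Since $h$ is arbitrary, (E1) shows that the hom-lattices are frames. Let $R=\wh{\{r\}}$ and $W=R\times A$. For $z=(m,c)\in W$ put
$$F(z)=A(a,c)\wedge m^*f,\qquad G(z)=A(c,b)\wedge gm.$$
Condition (E2) for $A$ says that $h\wedge gf=\bv_{z\in W}G(z)F(z)$. Moreover,
$$W(z,z')F(z)\leq F(z')\quad\text{and}\quad G(z)W(z',z)\leq G(z').$$
The space $R$ is exponentiable too, so $R\boxtimes\ang h\lra W$ is dense by Lemma \ref{necessity}. Its image $W'$ consists of the pairs $(m,a\cdot k)$ and $(m,b\cdot k)$. For every $z\in W$ we obtain
$$G(z)F(z)\leq\bv_{z'\in W'}G(z)W(z',z)W(z,z')F(z)\leq\bv_{z'\in W'}G(z')F(z').$$
By (\ref{restriction}), the last join is the right-hand side of (\ref{C}).
\end{proof}

\begin{rem}\label{same}
If only identity maps are allowed in (\ref{C}), one obtains the condition of Stubbe and Yu \cite{SY} for $\CQ\hCat$. Note also that (\ref{C}) does not mention an involution. Hence, for integral involutive $\CQ$, the category $\CQ\hSet$ is cartesian closed exactly when $\CQ\hMap$ is.
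\end{rem}

\subsection{Local cartesian closedness}

In this subsection we work in setting (S). For a Cauchy complete $\CQ$-set $B$, let $\CQ/B$ have the elements of $B$ as objects, and the $\CQ$-arrows $u\leq B(b,b')$ as arrows $b\lra b'$. With the operations of $\CQ$, this is an integral involutive quantaloid.

\begin{lem}\label{slice}
$(\CQ\hSet)/B\simeq(\CQ/B)\hSet$.
\end{lem}

\begin{proof}
A $\CQ/B$-set is a $\CQ$-set $X$ with a $\CQ$-functor $\pi:X\lra B$, and $\CQ/B$-functors are $\CQ$-functors over $B$. A $\CQ/B$-singleton of type $b$ is a $\CQ$-singleton $\si$ with $\si_x\leq B(b,\pi x)$ for all $x$. This means $\pi_{\nat}\si\leq B(b,-)$, which by Lemma \ref{maps}(1) is an equality. Since $B$ is Cauchy complete, each $\si$ satisfies it for exactly one $b$. So the two notions of Cauchy completeness for $X$ agree, and Proposition \ref{completion} applies.
\end{proof}

Thus Theorem \ref{exponentiable}, applied to $\CQ/B$, also characterizes the exponentiable morphisms of $\CQ\hSet$.

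\begin{thm}\label{lcc}
The category $\CQ\hSet$ is locally cartesian closed if, and only if, every hom-lattice of $\CQ$ is a frame and, whenever $h\leq gf$, equation {\rm(\ref{C})} holds with the first join restricted to $mk^{\circ}\leq f$ and the second restricted to $km^{\circ}\leq g$.
\end{thm}

\begin{proof}
We apply Theorem \ref{ccc} to all the $\CQ/B$. Their hom-lattices are exactly the principal lower sets of the hom-lattices of $\CQ$, so the two frame conditions agree.

A map $c\lra b$ in $\CQ/B$ is a map $k\leq B(c,b)$ of $\CQ$. By Lemma \ref{maps}(1), this inequality means $c=b\cdot k$. Let $f\leq B(b,b')$, $g\leq B(b',b'')$ and $h\leq B(b,b'')$. By Lemma \ref{agree}, equation (\ref{C}) in $\CQ/B$ is equation (\ref{C}) in $\CQ$ with the joins restricted to $mk^{\circ}\leq B(b,b')$ and $km^{\circ}\leq B(b',b'')$ respectively.

Taking $B=\wh{\ang{f,g}}$ proves necessity. For sufficiency, apply the hypothesis to $h\wedge gf$, and note that enlarging $h$ or the index sets enlarges the right-hand side of (\ref{C}).
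\end{proof}

\section{Toposes of $\CQ$-sets and $\CQ$-closure spaces}\label{toposes}

For a frame $\Om$, let $\CD\Om$ be the quantaloid whose objects are the elements of $\Om$ and whose arrows $U\lra V$ are the elements below $U\wedge V$. Composition is the meet, and the involution fixes every element. Every left adjoint between $\CD\Om$-sets is symmetric, and $\CD\Om\hSet\simeq\Sh(\Om)$ \cite{Walters1,HS1}. This is (\ref{classical}).

\subsection{Regular integral quantaloids}

A quantaloid is \emph{regular} if for every arrow $u$ there is an arrow $v$ with $uvu=u$. The \emph{centre} of $\CQ$ consists of the families $U=(U_p:p\lra p)_p$ with $wU_r=U_sw$ for all $w:r\lra s$.

\begin{prop}\label{centre}
Let $\CQ$ be integral and regular. Its centre $\Om$ is a frame, and there is a fully faithful homomorphism of quantaloids $[-]:\CQ\lra\CD\Om$ such that the objects $[p]$ have join $1$.
\end{prop}

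\begin{proof}
By integrality, regularity means that $u=u\top_{q,p}u$ for all $u:p\lra q$. For parallel arrows $u,u'$ it follows that
\begin{equation}\label{meet}
u\top_{q,p}u'=u\wedge u'.
\end{equation}
Here $\leq$ is integrality and $\geq$ is regularity of $u\wedge u'$. In particular, composition in $\CQ(p,p)$ is the meet. So $\CQ(p,p)$ is a frame and $\Om$ is a subframe of $\prod_p\CQ(p,p)$.

For $u:p\lra q$ put $[u]_r=\top_{q,r}u\top_{r,p}$, and put $[p]=[1_p]$. Let $w:r\lra s$ and $z=\top_{q,s}u\top_{r,p}$. By (\ref{meet}),
$$w[u]_r\leq w\wedge z=w\top_{s,r}z\leq w[u]_r,\qquad[u]_sw\leq w\wedge z=z\top_{s,r}w\leq[u]_sw.$$
Thus $[u]\in\Om$. The case $w=\top_{p,q}$ gives $\top_{p,q}[u]_p=u$, so $[-]$ is faithful. It clearly preserves joins.

For $v:q\lra q'$, the arrow $[v]_r[u]_r=\top_{q',r}v(\top_{r,q}\top_{q,r})u\top_{r,p}$ lies below $[vu]_r$. On the other hand, $[vu]_r$ lies below both $[v]_r$ and $[u]_r$. Hence $[vu]=[v]\wedge[u]$, and in particular $[u]\leq[p]\wedge[q]$.

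For fullness, let $U\leq[p]\wedge[q]$. Since $[q]_r[p]_r\leq[\top_{p,q}]_r$, we have $U\leq[\top_{p,q}]$. As $U$ is central, $[\top_{p,q}U_p]=[\top_{p,q}]\wedge U=U$. Finally, $[p]_p=1_p$, so $\bv_p[p]=1$.
\end{proof}

\subsection{When $\CQ$-sets form a topos}

Following \cite{HS2}, we call $\CQ$ \emph{weakly tabular} if every arrow $p\lra q$ is a join of arrows $mk^*$, where $k:t\lra p$ and $m:t\lra q$ are maps.

\begin{thm}\label{topos}
For an integral involutive quantaloid $\CQ$, the following statements are equivalent:
\begin{itemize}
\item[\rm (i)] $\CQ\hSet$ is an elementary topos.
\item[\rm (ii)] $\CQ\hSet^{\sharp}$ is an elementary topos.
\item[\rm (iii)] $\CQ$ is weakly tabular.
\end{itemize}
In this case the centre $\Om$ of $\CQ$ is a frame, and $\CQ\hSet=\CQ\hSet^{\sharp}\simeq\Sh(\Om)$.
\end{thm}

\begin{proof}
Assume (i) or (ii), and work in that topos. Given $u:p\lra q$, let $v$ be the join of all $mk^{\circ}\leq u$ with $k,m$ maps. The graphs of the inclusions of $\{p\}$ and $\{q\}$ into $\ang u$ are monic and jointly epic. In a topos, the union of two subobjects is their pushout over their intersection \cite[A1.4.3]{Elephant}. So $\ang u$ is the pushout of $\{p\}$ and $\{q\}$ over the pullback $P$ of these two morphisms.

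For $z\in P$, the rows at $z$ of the two projections are maps $k:|z|\lra p$ and $m:|z|\lra q$ with $0\cdot k=1\cdot m$ in $\ang u$. By Lemma \ref{agree} we have $mk^{\circ}\leq u$. Hence $mk^{\circ}\leq v$, and $0\cdot k=1\cdot m$ holds in $\ang v$ as well. The pushout property gives $\theta:\ang u\oto\ang v$ with $\theta(x,-)=\ang v(x,-)$ for $x=0,1$. As $\theta$ is a distributor,
$$u=\theta(1,1)\,\ang u(0,1)\leq\theta(0,1)=v.$$
This proves (iii).

Now assume (iii). By Lemma \ref{maps}(2), every $w=mk^{\circ}$ satisfies $ww^{\circ}w=w$. Hence $u\leq uu^{\circ}u\leq u$ for every arrow $u$, and Proposition \ref{centre} applies. From $[u]=[u]\wedge[u^{\circ}]$ and the same equation for $u^{\circ}$, we get $[u^{\circ}]=[u]$. So $[-]$ sends $\CQ$-sets to $\CD\Om$-sets, and induces bijections on distributors that respect composition, order and involution. Therefore $\CQ\hSet=\CQ\hSet^{\sharp}$, and the induced functor to $\CD\Om\hSet$ is fully faithful.

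For maps $k,m:t\lra p$ we have $k=m$ and $[mk^{\circ}]=[k^{\circ}k]=[t]$. By (iii) and fullness, every element below $[p]$ is therefore a join of elements $[t]$. Since $\bv_p[p]=1$, so is every element of $\Om$.

Given a $\CD\Om$-set $Y$, let $X$ consist of the pairs $(y,t)$ with $[t]\leq|y|$. Give $(y,t)$ the type $t$, and define hom-arrows by
$$\big[X\big((y,t),(y',t')\big)\big]=Y(y,y')\wedge[t]\wedge[t'].$$
Sending $(y,t)$ to the restriction of $y$ to $[t]$ is a fully faithful functor from the image of $X$ to $\wh Y$. It is dense, because every singleton $\si$ satisfies $|\si|=\bv_y\si_y=\bv_{(y,t)}(\si_y\wedge[t])$. So the image of $X$ is isomorphic to $Y$ in $\CD\Om\hSet$, and $\CQ\hSet\simeq\Sh(\Om)$.
\end{proof}

A category is \emph{balanced} if every morphism that is monic and epic is invertible. The next lemma will show that, for quantale-valued sets, this property alone forces a topos.

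\begin{lem}\label{balanced}
Let $\CQ$ be integral and involutive. If $\CQ\hSet$ or $\CQ\hSet^{\sharp}$ is balanced, then $u=uu^{\circ}u$ for every arrow $u$.
\end{lem}

\begin{proof}
Let $u:p\lra q$ and $v=uu^{\circ}u$, and let $j:\ang v\lra\ang u$ be the identity on elements. It is dense, so $j_{\nat}$ is epic in both categories. We show that $j_{\nat}$ is monic in both. It is then invertible, so $j$ is fully faithful and $v=u$.

Let $\phi,\psi$ be left adjoints into $\ang v$ with $j_{\nat}\phi=j_{\nat}\psi$. Passing to rows, we may assume that their domain is $\{r\}$. Let $a:r\lra p$ and $b:r\lra q$ be the components of $\phi$, and let $c:p\lra r$ and $d:q\lra r$ be those of $\psi^*$. Since $\phi$ is a distributor, $va\leq b$ and $v^{\circ}b\leq a$. Put
$$w=\psi^*\phi=ca\vee db,\qquad s=dua,\qquad t=cu^{\circ}b.$$
The unit of $j_{\nat}\phi\dashv\psi^*j^{\nat}$ gives $1_r=w\vee s\vee t$, and its counit gives $bc\leq u$ and $ad\leq u^{\circ}$. Therefore
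\begin{align*}
ss&=du(ad)ua\leq dva\leq db,&st&=d(uacu^{\circ})b\leq db,\\
tt&=cu^{\circ}(bc)u^{\circ}b\leq cv^{\circ}b\leq ca,&ts&=c(u^{\circ}bdu)a\leq ca.
\end{align*}
By integrality, every product with a factor $w$ is also below $w$. Hence $1_r=(w\vee s\vee t)^2\leq\psi^*\phi$, and so $\psi\leq\psi\psi^*\phi\leq\phi$. Exchanging $\phi$ and $\psi$ gives $\phi=\psi$.
\end{proof}

\subsection{$\CQ$-closure spaces as sup-lattices in a topos}

Let $\Cls{\CQ}$ be the category of \cite{Shen} whose objects are typed sets with a closure operator on their presheaf $\CQ$-category, and whose morphisms are the closed continuous $\CQ$-relations. We use only the duality (\ref{duality}), which is \cite[Theorem 4.4.2]{Shen}. Here $\CQ\hSup$, the category of separated complete $\CQ$-categories and sup-preserving $\CQ$-functors, is equivalent to the category of \emph{$\CQ$-modules}, that is, of homomorphisms $\CQ\lra\Sup$ \cite{Stubbe2}.

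For an elementary topos $\CE$, let $\Sup(\CE)$ be the category of its internal complete lattices and join-preserving morphisms. We need the following facts from \cite{JT}.
\begin{itemize}
\item $\Sup(\CE)$ is self-dual, and its finite products are biproducts.
\item Every object of $\Sup(\CE)$ is a quotient of a power object $PX$, and the morphisms $PX\lra PY$ are the relations from $X$ to $Y$.
\item For a frame $\Om$, the category $\Sup(\Sh(\Om))$ is equivalent to the category of $\Om$-modules.
\end{itemize}
No involution is needed in the next theorem.

\begin{thm}\label{closure}
Let $\CQ$ be an integral quantaloid. There is an elementary topos $\CE$ with $\Cls{\CQ}\simeq\Sup(\CE)$ if, and only if, $\CQ$ is regular. In this case one may take $\CE=\Sh(\Om)$, where $\Om$ is the centre of $\CQ$.
\end{thm}

\begin{proof}
By (\ref{duality}) and the self-duality of $\Sup(\CE)$, we may replace $\Cls{\CQ}$ by the category of $\CQ$-modules.

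Let $\CQ$ be regular, and embed it in $\CD\Om$ by Proposition \ref{centre}. The identity of an object $U$ of $\CD\Om$ is the join of the arrows $U\wedge[p]$, which factor through $[p]$. So the module represented by $U$ is a retract of a direct sum of modules represented by objects $[p]$. It is also a retract of the module represented by $1$. Direct sums and retracts are absolute colimits for enrichment in $\Sup$. Hence restriction along each of the fully faithful homomorphisms $\CQ\lra\CD\Om\longleftarrow\Om$ is an equivalence of module categories. Thus the $\CQ$-modules form a category equivalent to $\Sup(\Sh(\Om))$.

Conversely, suppose that the category of $\CQ$-modules is equivalent to $\Sup(\CE)$. In both categories the binary join of morphisms is the addition determined by biproducts, so the equivalence respects the order of hom-sets. Epimorphisms of modules are pointwise surjective, so the representable modules are projective. Let $L_p\in\Sup(\CE)$ correspond to $\CQ(p,-)$. It is projective, and by the Yoneda lemma its identity is its largest endomorphism.

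By projectivity there are $i:L_p\lra PX$ and $r:PX\lra L_p$ with $ri=1$. The relation $X\times X$ gives an endomorphism $e\geq 1$ of $PX$ that factors through $P1$. Then $rei\geq 1$, so $rei=1$. Hence $L_p$ is a retract of $P1$; say $r_pi_p=1$ with $i_p:L_p\lra P1$.

Relations on $1$ compose by intersection, so every endomorphism of $P1$ is idempotent. For any $u:L_p\lra L_q$, idempotency of $i_qur_p$ gives $u(r_pi_q)u=u$. By the Yoneda lemma, $\CQ$ is regular.
\end{proof}

\section{Example: Quantale-valued sets and fuzzy closure spaces}\label{quantales}

\subsection{Sets valued in an involutive quantale}

Let $(Q,\with,1)$ be a unital quantale. It is \emph{integral} if $1$ is its top element, and we say that it \emph{is a frame} if $\with=\wedge$. The quantaloid $\CD Q$ has the elements of $Q$ as objects, and
$$\CD Q(p,q)=\{u\leq p\wedge q\mid u=a\with p=q\with b\text{ for some }a,b\in Q\}.$$
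Joins are computed in $Q$. The composite of $u=q\with b:p\lra q$ and $v=a\with q:q\lra r$ is
$$v\circ_qu=a\with q\with b=a\with u=v\with b.$$
The identity on $p$ is $p$, so $\CD Q$ is integral even if $Q$ is not. For divisible $Q$ it is the quantaloid used in \cite{Shen}. Its categories are the preordered fuzzy sets, and its closure spaces are the fuzzy closure spaces on fuzzy sets.

If $Q$ is involutive, the \emph{hermitian} elements $p=p^{\circ}$ span a full subquantaloid $\CD_*Q$, which is involutive. A \emph{$Q$-set} \cite{HK,LSTZ} is a $\CD_*Q$-set, and we write $Q\hSet$ and $Q\hSet^{\sharp}$ for the resulting categories. Theorems \ref{exponentiable}, \ref{ccc} and \ref{lcc} apply to every $Q\hSet$. To make them explicit we identify the maps.

\begin{lem}\label{diagonal}
Let $\CD$ be $\CD Q$ or $\CD_*Q$.
\begin{itemize}
\item[\rm (1)] $v\circ_qu\leq v\wedge u$ in $Q$.
\item[\rm (2)] If $u\in\CD(p,q)$ is also an object of $\CD$, then $u:p\lra u$ and $u:u\lra q$ are arrows with composite $u$.
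\item[\rm (3)] For objects $t,p$, there is a map $m:t\lra p$ if and only if $t\in\CD(p,p)$ and $t\circ_pt=t$. In this case $m=m^*=t$.
\end{itemize}
\end{lem}

\begin{proof}
(1) With the notation above, $a\with u\leq a\with q=v$ and $v\with b\leq q\with b=u$.

(2) This follows from $u=1\with u=u\with 1$.

(3) If $m$ is a map, then $t=m^*\circ_pm\leq m\wedge m^*$ by (1), while $m,m^*\leq t$. So $m=m^*=t$. This element lies in $\CD(t,p)$ and in $\CD(p,t)$, hence in $\CD(p,p)$. The converse follows from (2).
\end{proof}

\begin{thm}\label{Qtopos}
For a unital involutive quantale $Q$, the following statements are equivalent:
\begin{itemize}
\item[\rm (i)] $Q\hSet$ is a topos.
\item[\rm (ii)] $Q\hSet$ has a subobject classifier.
\item[\rm (iii)] $Q\hSet$ is balanced.
\item[\rm (iv)] If $p,q$ are hermitian and $a\with p=q\with b\leq p\wedge q$, then $a\with p\with a^{\circ}=a\with p$.
\end{itemize}
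The same holds with $Q\hSet^{\sharp}$ in place of $Q\hSet$. Under these conditions the two categories coincide and form a localic topos.
\end{thm}

\begin{proof}
The proof applies to both categories. The implications (i)${}\Lra{}$(ii)${}\Lra{}$(iii) are general, since a subobject classifier makes every monomorphism regular.

(iii)${}\Lra{}$(iv): Let $u=a\with p:p\lra q$. By Lemmas \ref{balanced} and \ref{diagonal}(1),
$$u=(u\circ_pu^{\circ})\circ_qu\leq u\circ_pu^{\circ}\leq u,$$
and $u\circ_pu^{\circ}=a\with p\with a^{\circ}$.

(iv)${}\Lra{}$(i): Every arrow $u:p\lra q$ equals $u\circ_pu^{\circ}$ as an element of $Q$. So it is hermitian, lies in $\CD_*Q(p,p)$, and satisfies $u\circ_pu=u$. The same argument for $u^{\circ}$ gives these properties with $q$ in place of $p$. By Lemma \ref{diagonal} there are maps $k:u\lra p$ and $m:u\lra q$ with $mk^*=u$. Now apply Theorem \ref{topos}.
\end{proof}

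\begin{exmp}
Let $G$ be any torsion group, and let $Q$ be its powerset, with elementwise product and inversion. If $a\neq\varnothing$ and $a\with p\subseteq p$, then $gp=p$ for all $g\in a$, because $g$ has finite order. So $a\with p=p$, and for hermitian $p$ also $p\with a^{\circ}=p$. Thus (iv) holds and $Q\hSet$ is a topos, although in general $Q$ is not commutative, integral or idempotent.
\end{exmp}

\begin{exmp}
Let $Q$ be the quantale of closed linear subspaces of a unital $C^*$-algebra $A$. The product is the closed span of the elementwise products, and the involution takes adjoints. Then $Q\hSet$ is a topos if and only if $A$ is commutative. To see this, recall that by functional calculus every $x\in A$ lies in the closed span of the elements $x(x^*x)^n$ with $n\geq 1$.

Let $A$ be commutative, $p$ hermitian and $a\with p\leq p$. Then $p$ is stable under multiplication by $a$ and by $a^{\circ}$, so $a\with p\with a^{\circ}\leq a\with p$. For $x\in a$, $y\in p$ and $n\geq 1$, the element $x(x^*x)^ny$ lies in $a\with p\with a^{\circ}$. Hence so does $xy$, and (iv) holds.

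If $A$ is not commutative, then by a theorem of Kaplansky \cite[2.12.21]{Dixmier} it contains $x\neq 0$ with $x^2=0$. Let $u$ be the closed span of the $x(x^*x)^n$ with $n\geq 0$. Put $p=q=u\vee u^{\circ}$, $a=\mathbb{C}xx^*$ and $b=\mathbb{C}x^*x$. Then $a\with p=u=q\with b$, but $a\with p\with a^{\circ}=0\neq u$.
\end{exmp}

\subsection{Integral quantales and commutative quantales}

\begin{lem}\label{idempotent}
Let $\CD$ be $\CD Q$ in setting {\rm (N)}, or $\CD_*Q$ in setting {\rm (S)}. If $\wh{\{p\}}$ satisfies {\rm (E2)}, then $d\circ_pd=d$ for every $d\in\CD(p,p)$ that is an object of $\CD$.
\end{lem}

\begin{proof}
Apply (E2) with $a=b=1_p$ to the factorization $p\lra d\lra p$ of $d$. The left-hand side is $d$. Each term on the right factors through an object $t$ that has maps to both $p$ and $d$. By Lemma \ref{diagonal}, such a term is below $t$, and $t=t\circ_pt\leq d\circ_pd$. Hence $d\leq d\circ_pd\leq d$.
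\end{proof}

\begin{thm}\label{Qintegral}
For an integral quantale $Q$, the following statements are equivalent:
\begin{itemize}
\item[\rm (i)] The category $\CD Q\hMap$ of preordered fuzzy sets and left adjoint distributors is cartesian closed.
\item[\rm (ii)] $\Cls{\CD Q}\simeq\Sup(\CE)$ for some elementary topos $\CE$.
\item[\rm (iii)] $Q$ is a frame.
\end{itemize}
If $Q$ is also involutive, these statements are equivalent to:
\begin{itemize}
\item[\rm (iv)] $Q\hSet$ is cartesian closed.
\end{itemize}
Moreover, $Q\hSet$ is locally cartesian closed if and only if it is a topos, if and only if $Q$ is a frame with the identity involution.
\end{thm}

\begin{proof}
Since $Q$ is integral, $\CD Q(1,1)=Q$. So (i)${}\Lra{}$(iii) by Theorem \ref{exponentiable} and Lemma \ref{idempotent}, as an integral idempotent quantale is a frame. Likewise (ii)${}\Lra{}$(iii) by Theorem \ref{closure}, since $u=u\with v\with u$ implies $u\leq u\with u$.

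If $Q$ is a frame, then composition is the meet, and $\CD Q$ is regular. In (\ref{C}), the term of the first join with $t=p\wedge r$ equals $h\wedge g\wedge f$, both in $\CD Q$ and in $\CD_*Q$. So (iii) implies (i), (ii) and (iv).

Assume (iv). By Theorem \ref{ccc} the lattice $Q$ is distributive, and by Lemma \ref{idempotent} its hermitian elements are idempotent. For every $u\in Q$ we get $u\leq(u\vee u^{\circ})^2\leq u^2\vee u^{\circ}$. By distributivity,
$$u\leq u^2\vee(u\wedge u^{\circ})=u^2\vee(u\wedge u^{\circ})^2=u^2.$$
This proves (iii).

Finally, let $Q\hSet$ be locally cartesian closed. It has a terminal object by Proposition \ref{completion}, so it is cartesian closed and $Q$ is a frame. Apply Theorem \ref{lcc} to $f=g=h=u:1\lra 1$. By Lemma \ref{diagonal}, every term on the right lies below a hermitian $t\leq u$. So $u$ is a join of hermitian elements, and $u=u^{\circ}$. The remaining implications follow from (\ref{classical}).
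\end{proof}

We now remove integrality from $Q$. A commutative quantale is given the identity involution, so that $\CD_*Q=\CD Q$.

\begin{thm}\label{Qcommutative}
For a commutative unital quantale $Q$, the following statements are equivalent:
\begin{itemize}
\item[\rm (i)] $Q\hSet$ is a topos.
\item[\rm (ii)] $Q\hSet$ is cartesian closed.
\item[\rm (iii)] Every one-element $Q$-set is exponentiable in $Q\hSet$.
\item[\rm (iv)] $\CD Q\hMap$ is cartesian closed.
\item[\rm (v)] $\Cls{\CD Q}\simeq\Sup(\CE)$ for some elementary topos $\CE$.
\item[\rm (vi)] $a\leq\bv_{n\geq 2}a^n$ for all $a\in Q$.
\item[\rm (vii)] $Q\hSet^{\sharp}$ is cartesian closed.
\end{itemize}
\end{thm}

\begin{proof}
{\bf Step 1.} Statements (i)--(vi) are equivalent. Clearly (i)${}\Lra{}$(ii)${}\Lra{}$(iii), and (ii)$\iff$(iv) by Remark \ref{same}. Lemma \ref{balanced} and Theorem \ref{closure} give (i)${}\Lra{}$(v).

Each of (iii) and (v) implies that all endo-arrows of $\CD Q$ are idempotent, by Lemma \ref{idempotent} and Theorem \ref{closure} respectively. Given $a\in Q$, put $p=\bv_{n\geq 0}a^n$. Then $d=a\with p$ is an endo-arrow of $p$, and so
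$$a\leq d=d\circ_pd=a^2\with p=\bv_{n\geq 2}a^n.$$
This is (vi).

Assume (vi), and let $a\with p\leq p$. The sequence $a^n\with p$ is decreasing, so
$$a\with p\leq\bv_{n\geq 2}a^n\with p=a^2\with p\leq a\with p.$$
Theorem \ref{Qtopos} now gives (i), and also (vii).

{\bf Step 2.} Every left adjoint $\phi$ from a $Q$-set to a finite $Q$-set $X$ is symmetric. Passing to rows, we may assume that its domain is $\{r\}$. Put $\psi=\phi^*$, $s_x=\psi_x\phi_x$ and $\theta_x=\phi_x\wedge\psi_x^{\circ}$, with composites and meets taken in $\CD Q$. Integrality of $\CD Q$ gives $\theta_x\geq\psi_x^{\circ}s_x$ and $\theta_x^{\circ}\geq s_x\phi_x^{\circ}$. Since the involution fixes endo-arrows,
$$\theta_x^{\circ}\theta_x\geq s_xs_x^{\circ}s_x=s_x^3.$$
If $X$ has $n$ elements, then every product of $2n+1$ of the $s_x$ contains some factor three times. So
$$1_r=\Big(\bv_xs_x\Big)^{2n+1}\leq\bv_xs_x^3\leq\theta^{\circ}\theta.$$
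Hence $\phi\leq\phi\theta^{\circ}\theta\leq\phi\psi\psi^{\circ}\leq\psi^{\circ}$ and $\psi\leq\theta^{\circ}\theta\psi\leq\phi^{\circ}\phi\psi\leq\phi^{\circ}$. Thus $\psi=\phi^{\circ}$.

{\bf Step 3.} (vii)${}\Lra{}$(iii). Let $X$ be finite and $A=\wh{\{p\}}$, with completions taken in setting (S). By Step 2, left adjoints from $Q$-sets into $A$ or $\wh X$ are symmetric. By Lemma \ref{maps}(2), the hom-arrows $m^{\circ}k$ of $A$ are top arrows, since $\top=m^{\circ}m\top\leq m^{\circ}k$. So the projection $\pi:A\times\wh X\lra\wh X$ is fully faithful.

If $\phi$ is a left adjoint from a $Q$-set into $A\times\wh X$, then $\pi_{\nat}\phi$ is symmetric, that is, $\phi^*\pi^{\nat}=\phi^{\circ}\pi^{\nat}$. Composing with $\pi_{\nat}$ gives $\phi^*=\phi^{\circ}$. Hence $A\times\wh X$ is the product of $A$ and $X$ in $Q\hSet^{\sharp}$ too.

Besides these products for finite $X$, the proof of (E1) and (E2) in Lemma \ref{necessity} uses only Lemma \ref{epi} and the colimits of Subsection \ref{tests}. A graph that is epic in $Q\hSet^{\sharp}$ is epic in $Q\hSet$, so Lemma \ref{epi} still applies. The colimits are colimits in $\CD Q\hCat$, hence in $\CD Q\hMap$, hence in its full subcategory $Q\hSet^{\sharp}$. So (vii) implies that $A$ satisfies (E1) and (E2), and Theorem \ref{exponentiable} gives (iii).
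\end{proof}

\begin{exmp}
\begin{itemize}
\item[\rm (1)] For integral $Q$, condition (\ref{recurrent}) says that $a\leq a^2$. We recover the results of \cite{HuShen,ShenZhang} without divisibility or continuity. In particular, the minimum is the only left-continuous t-norm whose sets form a cartesian closed category.
\item[\rm (2)] The powerset of a commutative monoid $M$ satisfies (\ref{recurrent}) if and only if every $x\in M$ equals $x^n$ for some $n\geq 2$. For an abelian group, this says that the group is torsion.
\end{itemize}
\end{exmp}

\subsection{Function spaces on fuzzy powersets}

Even when $Q\hSet$ is not cartesian closed, the objects produced by fuzzy closure spaces can be exponentiable. Let $Q$ be commutative and \emph{divisible}; that is, $Q$ is integral and $u\leq v$ implies $u=v\with s$ for some $s$. Then $\CD Q(p,q)$ consists of all elements below $p\wedge q$.

The closed fuzzy subsets of a fuzzy closure space form a separated complete $\CD Q$-category \cite{Shen}, and fuzzy powersets are a special case. Any $\CD Q$-category $L$ determines a $Q$-set $L_s$ on the same elements, with $L_s(x,y)=L(x,y)\wedge L(y,x)^{\circ}$. The following is a counterpart of the exponentiability of injective enriched categories \cite{HR,HoSt}.

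\begin{prop}
Let $Q$ be commutative and divisible. For every separated complete $\CD Q$-category $L$, the $Q$-set $A=L_s$ is exponentiable in $Q\hSet$.
\end{prop}

\begin{proof}
Consider elements $x_i\in L$ and arrows $\si_i:r\lra|x_i|$ with $\si_j\si_i^{\circ}\leq A(x_i,x_j)$ for all $i,j$. By completeness, the join $c$ of the tensors $\si_i^{\circ}\otimes x_i$ exists. It has type $r$, and
$$v\leq L(c,y)\iff v\si_i^{\circ}\leq L(x_i,y)\text{ for all }i.$$
Taking $(v,y)=(1_r,c)$ and $(v,y)=(\si_j,x_j)$, we obtain $\si_i\leq A(c,x_i)$ for all $i$. Applied to a singleton $\si$, this gives $\si=A(c,-)$ by Lemma \ref{maps}(1). As $L$ is separated, $A$ is Cauchy complete.

For (E1), write $h\wedge\bv_if_i=(\bv_if_i)\with s$ and note that $f_i\with s\leq h\wedge f_i$.

For (E2), write $A(a,b)\wedge(g\circ_rf)=(g\circ_rf)\with s$. This equals $g\circ_rf'$, where $f'=f\with s\leq f$. Apply the first paragraph to the elements $a,b$ and the arrows $(f')^{\circ},g$. We obtain $c$ of type $r$ with $f'\leq A(a,c)$ and $g\leq A(c,b)$. The term of (E2) indexed by $c$ and $1_r$ is then at least $g\circ_rf'$. Theorem \ref{exponentiable} completes the proof.
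\end{proof}

\section{Conclusion}

The table collects the criteria obtained for a unital quantale $Q$, which is assumed involutive in the first three rows.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
Property & Arbitrary $Q$ & Integral $Q$ & Commutative $Q$, $a^{\circ}=a$\\ \hline
$Q\hSet$ is a topos & Theorem \ref{Qtopos}(iv) & frame, $a^{\circ}=a$ & $a\leq\bv_{n\geq2}a^n$\\
$Q\hSet$ is locally cartesian closed & Theorem \ref{lcc} for $\CD_*Q$ & frame, $a^{\circ}=a$ & $a\leq\bv_{n\geq2}a^n$\\
$Q\hSet$ is cartesian closed & Theorem \ref{ccc} for $\CD_*Q$ & frame & $a\leq\bv_{n\geq2}a^n$\\
$\Cls{\CD Q}\simeq\Sup(\CE)$ for some $\CE$ & $\CD Q$ is regular & frame & $a\leq\bv_{n\geq2}a^n$
\end{tabular}
\end{center}

In particular, whenever quantale-valued sets form a topos, it is a topos of frame-valued sets.

Our results on $\CQ\hMap$ in Section \ref{function} need no hypothesis on $\CQ$, whereas those on $\CQ$-sets and $\CQ$-closure spaces use integrality of the quantaloid. For quantale-valued sets this is supplied by the strictness axiom $\alpha(x,y)\leq\alpha(x,x)\wedge\alpha(y,y)$ of \cite{HK}. The variant in \cite{GH} omits this axiom. It agrees with ours for integral $Q$, but we have not determined when it gives a topos for non-integral $Q$. A criterion for all involutive quantaloids would have to go beyond Theorem \ref{topos}, since every Grothendieck topos is equivalent to some $\CQ\hSet$ \cite{Walters2}.

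\end{document}
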